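\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rema}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ul}{\textnormal{ul}}
\newcommand{\loc}{\textnormal{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[The Boussinesq system with zero viscosity]{Necessary and sufficient conditions for the global well-posedness of the Boussinesq system with zero viscosity}
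\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the initial temperatures for which the two-dimensional Boussinesq system with zero viscosity is globally well-posed, either with velocity in $B_{p,1}^{1+2/p}$, $1\le p\le\infty$, or with bounded vorticity. The temperature need not decay and may have any regularity above $\frac2p-3$. This threshold is optimal.
\end{abstract}
\maketitle

\section{Introduction}
We consider the Cauchy problem in $\RR^2$ for the Boussinesq system
$$(B_{\nu,\kappa})\left\lbrace
\begin{array}{l}
\partial_t v+v\cdot\nabla v-\nu\Delta v+\nabla \pi=\theta e_{2},\\
\partial_{t}\theta+v\cdot\nabla\theta-\kappa\Delta \theta=0,\\
\dv v=0,\\
v_{|t=0}=v^0,\quad \theta_{|t=0}=\theta^0.
\end{array}
\right.$$
The unknowns are the velocity $v=(v_1,v_2)$, the pressure $\pi$ and the temperature $\theta$. We write $e_2=(0,1)$ and $\omega=\curl v=\partial_1v_2-\partial_2v_1$. Smooth solutions are global as soon as one of the coefficients $\nu,\kappa\ge0$ is positive, by the works of Chae \cite{Cha} and Hou and Li \cite{HL}.

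This paper concerns rough data for $(B_{0,\kappa})$, with $\kappa>0$. When $\theta^0=0$ we get the Euler system. It is globally well-posed for bounded vorticities (Yudovich \cite{Y}; see \cite{Se,CoK,CK} for velocities without decay) and in the critical spaces $B_{p,1}^{1+2/p}$ (Vishik \cite{V1}). One wants to know for which temperatures these results survive.

Hmidi and Keraani \cite{HK} extended Vishik's theorem to $\theta^0\in L^r$ with $2<r\le p<\infty$. For $p=\infty$ they took $\theta^0$ in the space $\mathcal B^\infty$ of bounded functions whose low frequencies lie in $\dot B^0_{\infty,1}$. The published version of their paper allows $\theta^0\in B_{p,1}^{2/p-1}\cap L^r$, $r>2$. Danchin and Paicu \cite{DP} extended Yudovich's theorem to $\theta^0\in L^2\cap B^{-1}_{\infty,1}$, under integrability assumptions on the velocity and the vorticity, and they also propagated the $B^1_{\infty,1}$ regularity. See \cite{GL} for local results in borderline spaces and \cite{ZL} for bounded domains. In \cite{HK,DP} the temperature always belongs to $B^{-1}_{\infty,1}$, which is the condition for $\nabla e^{t\Delta}\theta^0\in L^1_{\loc}(\RR_+;L^\infty)$, and its low frequencies are restricted.

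We replace these sufficient conditions by necessary and sufficient ones, in a class containing temperatures with almost two derivatives less. Let $\|a\|_{L^p_{\ul}}$ be the supremum of the $L^p$ norms of $a$ on unit squares, and define
$$
a\in\cU_p^\mu\ \Leftrightarrow\ \|a\|_{\cU_p^\mu}:=\sup_{q\ge-1}2^{q\mu}\|\Delta_qa\|_{L^p_{\ul}}<\infty .
$$
This space contains $B^\mu_{p,\infty}$ and $B^\mu_{\infty,\infty}$. The space $\cU_p^{2/p-2}$ contains the finite measures and every $L^r$, $1\le r\le\infty$. The dyadic blocks and the notion of solution are defined in Section 2.

\begin{Theo}\label{th1}
Let $1\le p\le\infty$, let $v^0\in B_{p,1}^{1+2/p}$ be divergence-free and let $\theta^0\in\cU_p^\mu$ with $\mu>\frac2p-3$. The following assertions are equivalent.
\begin{itemize}
\item[\rm i)] $\partial_1\theta^0=\curl f^0$ for some divergence-free field $f^0\in B_{p,1}^{2/p-1}$.
\item[\rm ii)] For some $T>0$, the system $(B_{0,\kappa})$ has a solution with $v\in L^\infty([0,T];B_{p,1}^{1+2/p})$.
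\item[\rm iii)] The system $(B_{0,\kappa})$ has a global solution with
$$v\in C(\RR_+;B_{p,1}^{1+2/p}).$$
\end{itemize}
The solution is unique if $p<\infty$, and unique up to a change of frame if $p=\infty$.
\end{Theo}

A \emph{change of frame} is the transformation
$$
(v,\theta)\mapsto\big(v(t,x+c(t))-\dot c(t),\ \theta(t,x+c(t))\big),\qquad c\in C^1,\quad c(0)=\dot c(0)=0 .
$$
It preserves the system and the data, so this ambiguity is present whenever the velocity does not decay (see \cite{CK}). It disappears if we prescribe $v(t,0)$.

Condition i) says that the solenoidal part of the force $\theta^0e_2$ lies in $B_{p,1}^{2/p-1}$. For $1<p<\infty$ and $\theta^0\in B^\mu_{p,\infty}$ it reads
$$\partial_1\theta^0\in B_{p,1}^{2/p-2}.$$
In particular, for these $p$ the system is globally well-posed in $B_{p,1}^{1+2/p}\times B_{p,1}^{2/p-1}$ with no further hypothesis. For $p=\infty$, condition i) holds in $\mathcal B^\infty$ and in $B^{-1}_{\infty,1}\cap L^r$, $r<\infty$. For every $p>1$ it also holds for the measures $g(x_1)\delta_0(x_2)$, $g\in C_c^\infty(\RR)\setminus\{0\}$, which are not in $B^{-1}_{\infty,1}$.

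A bounded temperature may create an unbounded velocity. To remove every restriction on its low frequencies we use the H\"older seminorm, and we introduce an operator of order $-1$:
$$
[v]_\alpha:=\sup_{x\ne y}\frac{|v(x)-v(y)|}{|x-y|^\alpha},\qquad \cA:=\partial_1(1-\Delta)^{-1}.
$$
An \emph{$\alpha$-solution} is a solution such that $[v(t)]_\alpha$ is bounded and the vorticity is bounded away from $t=0$; see Definition \ref{def}.

\begin{Theo}\label{th2}
Let $0<\alpha<1$, let $v^0$ be divergence-free with $[v^0]_\alpha<\infty$, and let $\theta^0\in B^\sigma_{\infty,\infty}$ with $\sigma>-2-\alpha$. Then $(B_{0,\kappa})$ has an $\alpha$-solution on some interval $[0,T]$ if and only if
$$
\omega^0+\kappa^{-1}\cA\theta^0\in L^\infty .
$$
In that case the solution is global and unique up to a change of frame. If $\omega^0$ and $\cA\theta^0$ both belong to $L^\infty$, then $\omega\in L^\infty_{\loc}(\RR_+;L^\infty)$. If both belong to $B^0_{\infty,1}$, then $\nabla v\in L^\infty_{\loc}(\RR_+;B^0_{\infty,1})$.
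\end{Theo}

When $\omega^0$ is bounded we may take $\alpha$ as close to $1$ as we like. Thus, for any $\sigma>-3$, the vorticity remains bounded exactly when $\cA\theta^0\in L^\infty$. Moreover all data in $B^1_{\infty,1}\times B^{-1}_{\infty,1}$, and in particular all bounded temperatures, give a global solution with Lipschitz velocity.

\begin{Rema}
Condition i) holds for \emph{every} $\theta^0\in L^r$ if and only if $2<r\le p$ and $r<\infty$. In this range we take $f^0=\cP(\theta^0e_2)\in L^r\hookrightarrow B^{2/p-1}_{p,1}$, where $\cP$ is the Leray projector. For the converse, note that i) implies $\cA\theta^0\in L^p\cap L^\infty$, and that $\cA\theta^0=\partial_1\phi$ when $\theta^0=(1-\Delta)\phi$.
\begin{itemize}
\item If $r\le2$, take $\phi\in H^2$ compactly supported and equal to $x_1\log\log\frac1{|x|}$ near $0$. Then $\partial_1\phi$ is unbounded.
\item If $r>p$, take for $\phi$ a sum of disjoint translates of a bump function, with coefficients in $\ell^r\setminus\ell^p$.
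\item If $r=p=\infty$, take $\theta^0=\mathbf 1_{\{x_1>0,\,x_2>0\}}$. Then $\Delta f^0_1=-\delta_0$, so $\Delta_{-1}f^0$ is unbounded.
\end{itemize}
The first example can also be made periodic. With Theorem \ref{th2}, it shows that the hypothesis $\theta^0\in B^{-1}_{\infty,1}$ of \cite{DP} cannot simply be dropped, as it is in the version quoted in \cite{Li}. We do not study weak solutions whose vorticity is unbounded at positive times.
\end{Rema}

Our last result shows that the threshold $\frac2p-3$ is optimal, even for stratified temperatures, which satisfy i) with $f^0=0$.

\begin{Theo}\label{th3}
{\rm 1)} Let $1\le p<\infty$. There is $\theta^0\in\cU_p^{2/p-3}$ with $\partial_1\theta^0=0$ such that, for every $v^0\ne0$ and $T>0$, the system $(B_{0,\kappa})$ has no solution with $v\in C([0,T];B_{p,1}^{1+2/p})$.

{\rm 2)} For every $\varepsilon>0$ there are smooth periodic data and a time $t\le\varepsilon$ such that
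$$
\partial_1\theta^0=0,\qquad \|v^0\|_{B^1_{\infty,1}}+\|\theta^0\|_{B^{-3}_{\infty,\infty}}\le\varepsilon,\qquad \|\omega(t)\|_{L^\infty}\ge\varepsilon^{-1}.
$$
\end{Theo}

The proofs avoid the norm $\|\nabla\theta\|_{L^1_tL^\infty}$, which is infinite in general. We work with $\omega+\kappa^{-1}\cA\theta$, a change of unknown of the kind introduced by Hmidi, Keraani and Rousset \cite{HKR,HR}. The main point is that its equation has a source in $L^1_tL^\infty$ as soon as $\theta\in L^1_tB^\rho_{\infty,\infty}$ with $\rho>-\alpha$. Solving this equation backward in time gives the necessary conditions. The bound on $\theta$ is obtained by freezing the velocity along a trajectory, an idea from Schauder theory with unbounded drifts \cite{KP,CMP}. For large times we adapt the frequency interpolation of \cite[Section 5]{HK}. The uniqueness proof is a version of Vishik's argument \cite{V2} with weights in space and time.

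Section 2 collects notation and known facts, and Section 3 contains the smoothing estimates. The three theorems are proved in Sections 4, 5 and 6. Section 4 uses Theorem \ref{th2}, whose proof is independent of it. The commutator estimates are in the appendix.

\section{Notation and preliminaries}
We write $A\lesssim B$ for $A\le CB$. Replacing $(v,\theta)$ by $(\kappa^{-1}v,\kappa^{-2}\theta)(t/\kappa,x)$, we assume from now on that $\kappa=1$. We set $\nabla^\perp=(-\partial_2,\partial_1)$ and $\dv(u\otimes v)=\sum_i\partial_i(u_iv)$. Our reference for Littlewood--Paley theory is \cite{BCD}.

Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$, and let $\varphi=\chi(\cdot/2)-\chi$. Put
$$
\dot\Delta_q=\varphi(2^{-q}D)\ \ (q\in\ZZ),\quad \Delta_q=\dot\Delta_q\ \ (q\ge0),\quad\Delta_{-1}=\chi(D),\quad S_q=\sum_{-1\le j<q}\Delta_j .
$$
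The norm of $B^\beta_{p,r}$ is the $\ell^r$ norm of $(2^{q\beta}\|\Delta_qa\|_{L^p})_{q\ge-1}$. We abbreviate $\cC^\beta=B^\beta_{\infty,\infty}$ and $L^k_TX=L^k([0,T];X)$. Bony's decomposition is used in the form
$$
va=T_va+T'_av,\qquad T_va=\sum_jS_{j-1}v\,\Delta_ja,\qquad T'_av=\sum_jS_{j+2}a\,\Delta_jv .
$$

A \emph{block of order $q$} is the convolution with $4^qh(2^q\cdot)$, where $h$ stays in a bounded subset of $\cS$. There is $c>0$ such that
\begin{equation}\label{heat}
e^{t\Delta}\dot\Delta_q=e^{-ct4^q}Q\dot\Delta_q,\qquad Q\ \hbox{a block of order }q,
\end{equation}
uniformly in $t\ge0$ and $q\in\ZZ$. The same holds for $\Delta_{-1}$ on bounded time intervals. We denote the Duhamel operator by $\cH g(t)=\int_0^te^{(t-\tau)\Delta}g(\tau)d\tau$. For $t\le T$, it follows that $e^{t\Delta}$ maps $B^\beta_{p,r}$ into $B^{\beta+1}_{p,r}$ with norm $O(t^{-1/2})$, and that $a=e^{t\Delta}a^0+\cH g$ satisfies
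\begin{equation}\label{maxreg}
\|a\|_{L^\infty_tB^\beta_{p,1}}+\|a\|_{L^1_tB^{\beta+2}_{p,1}}\lesssim\|a^0\|_{B^\beta_{p,1}}+\|g\|_{L^1_tB^\beta_{p,1}} .
\end{equation}

Let $v$ be divergence-free with $[v]_\alpha<\infty$. Then $\dot\Delta_qv=\nabla^\perp\Delta^{-1}\dot\Delta_q\omega$ and $v(x)-v(y)=\sum_{q\in\ZZ}(\dot\Delta_qv(x)-\dot\Delta_qv(y))$. Bernstein's inequalities give the usual bounds
\begin{gather}
[v]_\alpha\approx\sup_{q\in\ZZ}2^{q(\alpha-1)}\|\dot\Delta_q\omega\|_{L^\infty},\label{hol}\\
\|\nabla\Delta_{-1}v\|_{L^\infty}\lesssim\min\big([v]_\alpha,\ 1+\|\omega\|_{L^\infty}\log(e+[v]_\alpha)\big),\label{low}\\
|v(x+z)-v(x)|\lesssim|z|\big(\|\nabla\Delta_{-1}v\|_{L^\infty}+\|\omega\|_{L^\infty}\log(e+|z|^{-1})\big).\label{LL}
\end{gather}

If $a\in\cC^\rho$ with $\rho>-\alpha$, the product $va$ is defined by $\langle va,\phi\rangle=\sum_j\int\Delta_ja\,v\phi$ for $\phi\in\cS$. Since $v\phi\in B^\alpha_{1,\infty}$, the general term is $O(2^{-j(\alpha+\rho)})$. Dominated convergence gives the following property.
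\begin{itemize}
\item[(S)] If $v_n\to v$ locally uniformly and $a_n\to a$ in $\cS'$, with $[v_n]_\alpha$ and $\|a_n\|_{\cC^\rho}$ bounded, then $v_na_n\to va$ in $\cS'$.
\end{itemize}

\begin{defi}\label{def}
Let $0<\alpha<1$. A pair $(v,\theta)$ is an \emph{$\alpha$-solution} on $[0,T]$ if
\begin{itemize}
\item $v$ is continuous and divergence-free, $v(0)=v^0$ and $\sup_t[v(t)]_\alpha<\infty$;
\item $\omega$ is bounded on $[t,T]\times\RR^2$ for each $t>0$;
\item $\theta\in L^1_T\cC^\rho$ for some $\rho>-\alpha$;
\item for all $t\in[0,T]$ we have, in $\cS'$,
$$
\omega(t)=\omega^0+\int_0^t\big(\partial_1\theta-\curl\dv(v\otimes v)\big)d\tau,\quad
\theta(t)=\theta^0+\int_0^t\big(\Delta\theta-\dv(v\theta)\big)d\tau .
$$
\end{itemize}
A \emph{solution} is an $\alpha$-solution for some $\alpha$.
\end{defi}

In Theorems \ref{th1} and \ref{th3} the only regularity required of $\theta$ is therefore $\theta\in L^1_T\cC^\rho$ for some $\rho>-1$. For weak solutions with $v$ bounded and $\theta\in L^\infty_TL^r$, this follows from two applications of Duhamel's formula.

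Since $\sigma$ and $\rho$ can be lowered, we always assume that
\begin{equation}\label{exp}
-1<-\alpha<\rho<\sigma+2<0,\qquad\hbox{and we set}\quad m(t):=t^{\frac{\sigma-\rho}2}.
\end{equation}
On bounded intervals $m$ is integrable and $1+t^{-1/2}\lesssim m(t)$.

We shall use three known facts on the transport equation.

\begin{prop}\label{transport}
Consider $\partial_ta+\dv(va)=g$ on $[0,T]$, with $\dv v=0$.

{\rm 1)} If $v\in L^1_TW^{1,1}_{\loc}$, $v/(1+|x|)$ is bounded and $g\in L^1_TL^\infty$, then every bounded weak solution satisfies $\|a(t)\|_{L^\infty}\le\|a(t')\|_{L^\infty}+\|g\|_{L^1_TL^\infty}$ for all $t,t'\in[0,T]$.

{\rm 2)} For smooth solutions,
$$\|a(t)\|_{B^0_{\infty,1}}\lesssim\big(\|a^0\|_{B^0_{\infty,1}}+\|g\|_{L^1_tB^0_{\infty,1}}\big)\big(1+\|\nabla v\|_{L^1_tL^\infty}\big).$$

{\rm 3)} Let $s=2/p$, $v\in L^\infty_TB^{1+s}_{p,1}$, $a^0\in B^s_{p,1}$ and $g\in L^1_TB^s_{p,1}$. Then there is a unique bounded solution. It belongs to $C([0,T];B^s_{p,1})$ and
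$$
\|a(t)\|_{B^s_{p,1}}\le\|a^0\|_{B^s_{p,1}}+\|g\|_{L^1_tB^s_{p,1}}+C\!\int_0^t\!\big(\|\nabla v\|_{L^\infty}\|a\|_{B^s_{p,1}}+\|a\|_{L^\infty}\|v\|_{B^{1+s}_{p,1}}\big)d\tau .
$$
\end{prop}

Point 1) is due to DiPerna and Lions \cite{DL}. Point 2) is Vishik's estimate \cite{V1}, in the form of \cite[Appendix A]{HK}. For 3) see \cite[Theorems 3.14 and 3.19]{BCD}. The stated inequality follows by estimating each $\Delta_qa$ in $L^p$ and using \eqref{A5}.

\section{Smoothing effects}
We study the temperature equation for a velocity that is only H\"older continuous and may be unbounded. The second estimate below says that, for $\partial_1\theta$, the contribution of the drift lies in $L^1_tB^0_{\infty,1}$, although $\theta$ itself has negative regularity.

\begin{Theo}\label{smooth}
Assume \eqref{exp}. Let $v$ be continuous and divergence-free, with $[v(t)]_\alpha\le M$ on $[0,T]$. Let $\theta\in L^1_T\cC^\rho$ solve $\partial_t\theta+\dv(v\theta)-\Delta\theta=0$ with $\theta^0\in\cC^\sigma$. Then, with $C=C(M,T)$,
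\begin{equation}\label{S1}
\|\theta(t)\|_{\cC^\rho}\le Cm(t)\|\theta^0\|_{\cC^\sigma},\qquad\|\theta(t)\|_{L^\infty}\le Ct^{\frac\sigma2}\|\theta^0\|_{\cC^\sigma}.
\end{equation}
Moreover, for $q\ge-1$ and with a constant independent of $M$,
\begin{equation}\label{S2}
\begin{split}
\|\Delta_q\partial_1\theta(t)\|_{L^\infty}\lesssim{}& e^{-ct4^q}\|\Delta_q\partial_1\theta^0\|_{L^\infty}\\
&+M2^{q(2-\alpha-\rho)}\int_0^te^{-c(t-\tau)4^q}\|\theta(\tau)\|_{\cC^\rho}d\tau .
\end{split}
\end{equation}
\end{Theo}

\begin{proof}
We begin with a general identity. Let $\delta\in\{0,1\}$ and let $a\in L^1_T\cC^\rho$ solve $\partial_ta+\dv(va)-\delta\Delta a=g$. Let $P$ be the convolution with a Schwartz function, and put
$$P_\tau=e^{\delta\tau\Delta}P,\qquad [P,v\cdot\nabla]a=P\dv(va)-v\cdot\nabla Pa .$$
Fix $(t,x)$. Since $v$ is continuous and sublinear, Peano's theorem gives a curve $X$ on $[0,t]$ with $\dot X=v(\tau,X)$ and $X(t)=x$. Differentiating $\tau\mapsto(P_{t-\tau}a(\tau))(X(\tau))$ amounts to testing the equation against an element of $C^1([0,t];\cS)$. It yields
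\begin{equation}\label{frame}
Pa(t,x)=P_ta^0(X(0))+\int_0^t\big(P_{t-\tau}g-[P_{t-\tau},v\cdot\nabla]a\big)(\tau,X(\tau))\,d\tau .
\end{equation}

Take $a=\theta$, $\delta=1$ and $P=\Delta_q$. By \eqref{heat} and the commutator estimate \eqref{A1} with $\gamma=0$,
\begin{equation}\label{blockest}
\|\Delta_q\theta(t)\|_{L^\infty}\lesssim e^{-ct4^q}2^{-q\sigma}\|\theta^0\|_{\cC^\sigma}+M2^{q(1-\alpha-\rho)}\int_0^te^{-c(t-\tau)4^q}\|\theta\|_{\cC^\rho}d\tau .
\end{equation}
Multiplying by $2^{q\rho}$ and taking the supremum, we get
$$
\|\theta(t)\|_{\cC^\rho}\lesssim m(t)\|\theta^0\|_{\cC^\sigma}+M\int_0^t(t-\tau)^{-\frac12}\|\theta(\tau)\|_{\cC^\rho}d\tau .
$$
The left-hand side is integrable, so we can iterate this Volterra inequality. This gives the first bound in \eqref{S1}. The second follows by summing \eqref{blockest} over $q$, because $1-\alpha-\rho<1$ and $t^{1/2}m(t)\lesssim t^{\sigma/2}$. The choice $P=\partial_1\Delta_q$ in \eqref{frame} gives \eqref{S2}.
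\end{proof}

\begin{Rema}\label{linear}
Suppose that $v$ is also bounded. Then the linear equation has exactly one solution in $L^1_T\cC^\rho$ for each $\theta^0\in\cC^\sigma$. Uniqueness follows from \eqref{S1}. For existence, consider the bounded solutions with data $S_n\theta^0$. They satisfy \eqref{S1} uniformly, so by the equation they are equicontinuous in time with values in $\cS'$, and (S) allows us to pass to the limit.

The same argument gives continuity with respect to the drift. If $v_n\to v$ locally uniformly, with $\|v_n\|_{L^\infty}+[v_n]_\alpha$ bounded, then $\theta_n(t)\to\theta(t)$ and $v_n\theta_n(t)\to v\theta(t)$ in $\cS'$ for $t>0$.
\end{Rema}

\section{Proof of Theorem \ref{th1}}
We set $s=2/p$, $B^\beta=B^\beta_{p,1}$ and $\Theta(t)=e^{t\Delta}\theta^0$. Let $I_k=k+[0,1]^2$ for $k\in\ZZ^2$. Since $\Delta_qa$ is reproduced by a block of order $q$, H\"older's inequality gives
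$$
\|\Delta_qa\|_{L^\infty(I_k)}\lesssim2^{qs}\sum_l(1+|k-l|)^{-3}\|\Delta_qa\|_{L^p(I_l)} .
$$
Hence $\cU^\mu_p\hookrightarrow\cC^{\mu-s}$, and the $\ell^p$ norm of $(\|S_qb\|_{L^\infty(I_k)})_k$ is at most $C\|b\|_{B^s}$. After lowering $\mu$ we have $\sigma:=\mu-s\in\,]-3,-2[$. We choose $\rho$ and $\alpha$ as in \eqref{exp}, with $\rho$ so close to $-1$ that the solutions under consideration are $\alpha$-solutions with $\theta\in L^1_T\cC^\rho$.

We need three paraproduct estimates. Here $X$ is any of the spaces $B^\beta$ or $\cC^\beta$.
\begin{align}
\|T_ba\|_X&\lesssim\|b\|_{L^\infty}\|a\|_X,\label{P1}\\
\|T'_av\|_{B^s}\lesssim\|T'_av\|_{B^{s+1+\rho}}&\lesssim\|a\|_{\cC^\rho}\|v\|_{B^{1+s}},\label{P2}\\
\|T_ba\|_{B^\beta}&\lesssim\|b\|_{B^s}\sum_q2^{q\beta}\|\Delta_qa\|_{L^p_{\ul}} .\label{P3}
\end{align}
The first two are standard, as $\rho<0<s+1+\rho$. The third follows from the bound on $S_qb$ above. By \eqref{heat} and $\rho>-1$ we also have
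\begin{equation}\label{P4}
\sum_q2^{q(s-1)}\|\Delta_q\Theta(t)\|_{L^p_{\ul}}\lesssim\|\theta^0\|_{\cU_p^\mu}\sum_q2^{-q(1+\sigma)}e^{-ct4^q}\lesssim m(t)\|\theta^0\|_{\cU_p^\mu}.
\end{equation}

The operators $\cP\dv=\nabla^\perp\Delta^{-1}\curl\dv$ and $\cQ:=-\nabla^\perp\Delta^{-1}\dv\partial_1$ are homogeneous of degree one. Summing their dyadic pieces shows that the kernels of $\Delta_{-1}\cP\dv$ and $\Delta_{-1}\cQ$ are $O((1+|x|)^{-3})$. So both operators map $B^{\beta+1}$ into $B^\beta$ for all $p\in[1,\infty]$, and
\begin{equation}\label{Q}
\|\cQ g\|_{B^\beta}\lesssim\|g\|_{B^\beta}+\|\partial_1g\|_{B^\beta}.
\end{equation}
Since $\dv v=0$, we may replace $v\otimes v$ by $v\otimes(v-v(x))$ when computing $\Delta_{-1}\cP\dv(v\otimes v)$ at a point $x$. Therefore
\begin{equation}\label{press}
\|\Delta_{-1}\cP\dv(v\otimes v)\|_{L^k}\lesssim[v]_\alpha\|v\|_{L^k},\qquad k\in\{p,\infty\}.
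\end{equation}

\subsection{A priori estimates}
The next proposition controls the part of the buoyancy force that is created by convection.

\begin{prop}\label{force}
Let $v\in L^\infty_TB^{1+s}$ be continuous and divergence-free, with $\|v(t)\|_{L^\infty}+[v(t)]_\alpha\le M$. Let $\theta$ be given by Remark \ref{linear} and set $F=\cH\cQ(v\theta)$. Then
$$F\in L^1_TB^s,\qquad\dv F=0,\qquad\curl F=\partial_1(\theta-\Theta).$$
If moreover $\partial_1\Theta\in L^1_TB^{s-1}$, then for $t\le T$
\begin{equation}\label{F}
\|F\|_{L^1_tB^{1+s}}+\|F\|_{L^\infty_tB^{s-1}}\le C\int_0^t\big(m+\|\partial_1\Theta\|_{B^{s-1}}\big)\|v\|_{B^{1+s}}d\tau,
\end{equation}
where $C$ depends only on $M$, $T$ and $\|\theta^0\|_{\cU^\mu_p}$.
\end{prop}

\begin{proof}
The function $\eta=\theta-\Theta$ equals $-\cH\dv(v\theta)$, which gives the formula for $\curl F$. We split $v\theta=T_v\eta+T_v\Theta+T'_\theta v$ and obtain
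\begin{equation}\label{eta}
(1+\cL)\eta=-\cH\dv\big(T_v\Theta+T'_\theta v\big),\qquad\cL:=\cH\dv T_v .
\end{equation}
By \eqref{P1},
$$\|\cL a(t)\|_X\lesssim M\int_0^t(t-\tau)^{-\frac12}\|a(\tau)\|_Xd\tau .$$
The Neumann series therefore inverts $1+\cL$ in every space $L^1_tX$, with a norm depending only on $M$, $T$ and $X$. By \eqref{P2}--\eqref{P4} and \eqref{S1},
$$
\|T_v\Theta\|_{B^{s-1}}+\|T_{\partial_1v}\Theta\|_{B^{s-1}}+\|T'_\theta v\|_{B^s}\le Cm\|v\|_{B^{1+s}} .
$$
By \eqref{maxreg}, the right-hand side of \eqref{eta} lies in $L^1_TB^s$. As \eqref{eta} has only one solution in $L^1_T\cC^\rho$, we get
$$\|\eta\|_{L^1_tB^s}+\|v\theta\|_{L^1_tB^{s-1}}\le C\int_0^tm\|v\|_{B^{1+s}}d\tau .$$
Thus $F\in L^1_TB^s$. Finally,
$$
\partial_1(v\theta)=T_v\partial_1\Theta+T_{\partial_1v}\Theta+\partial_1\big(T_v\eta+T'_\theta v\big),
$$
so $\|\partial_1(v\theta)\|_{L^1_tB^{s-1}}$ is bounded by the right-hand side of \eqref{F}. We conclude with \eqref{Q} and \eqref{maxreg}.
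\end{proof}

\subsection{Necessity part}
Clearly iii) implies ii). Assume ii). Integration of the vorticity equation gives
$$
\int_0^Te^{t\Delta}\partial_1\theta^0dt=\curl u,\qquad u:=v(T)-v^0+\int_0^T\big(\cP\dv(v\otimes v)-F\big)dt .
$$
The field $u$ is divergence-free and belongs to $B^s$. Apply the multiplier $|\xi|^2/(1-e^{-T|\xi|^2})$, which is a smooth symbol of order two. We find $\partial_1\theta^0=\curl f^0$ with $f^0\in B^{s-2}$ and $\dv f^0=0$.

It remains to gain one derivative. We now know that $\partial_1\Theta\in L^1_TB^{s-1}$. Hence $\cA\Theta$ and, by \eqref{F}, $F$ belong to $L^1_TB^{1+s}$. Since $\partial_t\cA\Theta=\cA\Theta-\partial_1\Theta$, the function $a=\omega+\cA\Theta$ solves
$$
\partial_ta+v\cdot\nabla a=\curl F+\cA\Theta+v\cdot\nabla\cA\Theta\in L^1_TB^s .
$$
It is bounded on $[t,T]\times\RR^2$ for each $t>0$, and $a(T)\in B^s$. We apply Proposition \ref{transport}, 3) backward from time $T$ and find that $a(t)$ is bounded in $B^s$ as $t\to0$. Thus $\omega^0+\cA\theta^0\in B^s$, and so $\curl f^0\in B^{s-2}$. As $f^0\in B^{s-2}$ is divergence-free, this gives $f^0\in B^{s-1}$, which is i).

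\subsection{Uniqueness part}
By Theorem \ref{th2}, two solutions with the same data differ by a change of frame. If $p<\infty$, both velocities belong to $L^p$, which forces $\dot c=0$.

\subsection{Existence part}
Assume i). Then $\|\partial_1\Theta(t)\|_{B^{s-1}}\lesssim t^{-1/2}\|f^0\|_{B^{s-1}}$, so this term of \eqref{F} can be absorbed in $m$.

\smallskip
\emph{Local existence.} Let $T\le1$. Let $\mathcal E$ be the set of continuous divergence-free fields on $[0,T]\times\RR^2$ with $\sup_t\|v(t)\|_{B^{1+s}}\le R$. It is convex, and closed under locally uniform convergence. For $v\in\mathcal E$, let $\theta$ be given by Remark \ref{linear} and set
\begin{equation}\label{f}
f=e^{t\Delta}f^0+\cH\cQ(v\theta),\qquad\hbox{so that}\quad\curl f=\partial_1\theta .
\end{equation}
Let $a$ solve $\partial_ta+\dv(va)=\curl f$ with $a(0)=\omega^0$, and define
$$
\Phi(v)=\Delta_{-1}\Big(v^0+\int_0^t\big(f-\cP\dv(v\otimes v)\big)d\tau\Big)+(1-\Delta_{-1})\nabla^\perp\Delta^{-1}a .
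$$
By Propositions \ref{transport} and \ref{force}, $\Phi(v)\in C([0,T];B^{1+s})$ and
$$
\|\Phi(v)\|_{L^\infty_TB^{1+s}}\le Ce^{CRT}\big(\|v^0\|_{B^{1+s}}+\|f^0\|_{B^{s-1}}+C_R\|m\|_{L^1(0,T)}\big).
$$
Hence $\Phi(\mathcal E)\subset\mathcal E$ for some $R$ and $T$ that depend only on an upper bound for
\begin{equation}\label{size}
\|v^0\|_{B^{1+s}}+\|f^0\|_{B^{s-1}}+\|\theta^0\|_{\cU^\mu_p}.
\end{equation}

The fields $\Phi(v)$ are uniformly Lipschitz in $x$, and $\partial_t\Phi(v)$ is bounded in $L^\infty_T\cC^{-1}$. By interpolation they are uniformly $\frac12$-H\"older in $t$. So $\Phi(\mathcal E)$ is relatively compact for locally uniform convergence.

Let $v_n\to v$ in $\mathcal E$. By Remark \ref{linear} and the bound $\|v_n\theta_n\|_{\cC^\rho}\lesssim m$, the forces $f_n$ converge to $f$ as distributions. The low frequency terms pass to the limit because their kernels are integrable. Every weak limit of $a_n$ is a bounded solution of the equation for $a$, hence equals $a$. Thus $\Phi$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point $v$.

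Taking the curl of $v=\Phi(v)$ and using the equation for $\Delta_{-1}a$, we find
$$\omega-a=-\int_0^t\Delta_{-1}\dv\big(v(\omega-a)\big)d\tau .$$
Gronwall's lemma gives $a=\omega$. Hence $(v,\theta)$ is a solution, and
\begin{equation}\label{mild}
\partial_tv+\cP\dv(v\otimes v)=f .
\end{equation}

\smallskip
\emph{Global existence.} For $t>0$ we have $\theta(t)\in L^\infty\hookrightarrow\cU^\mu_p$ and $f(t)\in B^{s-1}$. So the construction can be repeated from $(v(t),\theta(t),f(t))$, and \eqref{f} and \eqref{mild} remain valid. Suppose that the lengths of the successive intervals have a finite sum $T^*$.

Both $\omega^0$ and $\cA\theta^0$ belong to $B^s\hookrightarrow B^0_{\infty,1}$. By Theorem \ref{th2}, the quantities $[v]_\alpha$ and $\|\nabla v\|_{L^\infty}$, which do not depend on the frame, are bounded on $[0,T^*[$. So \eqref{S1} holds there, and \eqref{A1} gives
$$\|\Delta_{-1}\cQ(v\theta)\|_{L^\infty}\lesssim\|S_1(v\theta)\|_{L^\infty}\le Cm\,(1+\|v\|_{L^\infty}).$$
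Combining this with \eqref{press}, \eqref{f} and \eqref{mild}, we get
$$
\|v(t)\|_{L^\infty}\lesssim\|\Delta_{-1}v(t)\|_{L^\infty}+\|\omega(t)\|_{L^\infty}\le C+C\int_0^tm\|v\|_{L^\infty}d\tau .
$$
Thus $v$ is bounded, and \eqref{F} holds on $[0,T^*[$ with a fixed constant. Now \eqref{press} and Proposition \ref{transport}, 3) give
$$
\|v(t)\|_{B^{1+s}}\lesssim\|\Delta_{-1}v(t)\|_{L^p}+\|\omega(t)\|_{B^s}\le C+C\int_0^tm\|v\|_{B^{1+s}}d\tau .
$$
By Gronwall's lemma, \eqref{F} and \eqref{S1}, the quantity \eqref{size} evaluated at time $t$ stays bounded as $t\to T^*$. The lengths of the intervals are then bounded from below, a contradiction. This proves iii).\qed

\begin{Rema}
For $p<\infty$, i) still implies iii) under the weaker assumption $\sum_q2^{q(s-3)}\|\Delta_q\theta^0\|_{L^p_{\ul}}<\infty$. This includes the space $B^{2/p-3}_{p,1}$, which is critical for the scaling of the system. Indeed, comparing $\Delta_q\theta^0$ with its averages on horizontal unit segments gives
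$$
\|\Delta_q\theta^0\|_{L^\infty}\lesssim2^{q/p}\|\Delta_q\theta^0\|_{L^p_{\ul}}+\|\Delta_q\partial_1\theta^0\|_{L^\infty}\lesssim2^{q(3-1/p)} .
$$
So Theorems \ref{th2} and \ref{smooth} apply with some $\sigma>-3$. It then suffices to add to $m$ the left-hand side of \eqref{P4}, which is still integrable.
\end{Rema}

\section{Proof of Theorem \ref{th2}}
We assume \eqref{exp} and set
$$G=\cA\theta,\qquad\Gamma=\omega+G .$$
We first derive the equation for $\Gamma$ and the necessary condition. We then turn to the a priori estimates, uniqueness and existence.

\subsection{Necessity part}
Let $(v,\theta)$ be an $\alpha$-solution on $[0,T]$ and put
$$\cK:=\cA\dv(v\theta)-\dv(vG)=\sum_{q\ge-1}[\cA\Delta_q,v\cdot\nabla]\theta .$$
The operator $2^q\cA\Delta_q$ is a block of order $q$. Since $\rho>-\alpha>-1$, we deduce from \eqref{A1} that
\begin{equation}\label{K}
\|G\|_{L^\infty}\lesssim\|\theta\|_{\cC^\rho},\qquad
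\|\cK\|_{L^\infty}\lesssim[v]_\alpha\|\theta\|_{\cC^\rho}\sum_{q\ge-1}2^{-q(\alpha+\rho)}\lesssim[v]_\alpha\|\theta\|_{\cC^\rho}.
\end{equation}
We apply $\cA$ to the temperature equation and use $\Delta G=G-\partial_1\theta$. This gives
\begin{equation}\label{Gamma}
\partial_tG+\dv(vG)-\Delta G=-\cK,\qquad\partial_t\Gamma+\dv(v\Gamma)=G-\cK .
\end{equation}

Let $t>0$. By \eqref{S1} and \eqref{K}, $\Gamma$ is bounded on $[t,T]\times\RR^2$. On $[t,T]$ the field $v$ is bounded in $W^{1,2}_{\loc}$, because its vorticity is bounded. Proposition \ref{transport}, 1) therefore gives
$$
\|\Gamma(t)\|_{L^\infty}\le\|\Gamma(T)\|_{L^\infty}+C\|\theta\|_{L^1_T\cC^\rho}.
$$
Letting $t\to0$ we obtain $\Gamma^0\in L^\infty$, as claimed.

We record a consequence. Since $\Gamma$ is bounded, \eqref{K} and \eqref{hol} show that every $\alpha$-solution satisfies
\begin{equation}\label{auto}
\|\omega(t)\|_{L^\infty}\le Cm(t),\qquad\|\Delta_q\partial_1\theta(t)\|_{L^\infty}\le C2^{q(3-\alpha)}\quad(q\ge0).
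\end{equation}

\subsection{A priori estimates}
\begin{prop}\label{apriori}
Let $(v,\theta)$ be a global solution that is continuous in time with values in every $H^k$. Assume that $[v^0]_\alpha+\|\theta^0\|_{\cC^\sigma}+\|\Gamma^0\|_{L^\infty}\le A$. Then for $t\le T$
$$
[v(t)]_\alpha+\|\Gamma(t)\|_{L^\infty}\le C,\qquad\|\theta(t)\|_{\cC^\rho}\le Cm(t),\qquad\|G(t)\|_{L^\infty}\le\|G^0\|_{L^\infty}+C,
$$
with $C=C(A,T)$. Moreover $\|\nabla v\|_{L^\infty_TB^0_{\infty,1}}$ is bounded in terms of $A$, $T$ and the $B^0_{\infty,1}$ norms of $\omega^0$ and $G^0$.
\end{prop}

\begin{proof}
Set $V_q=2^{q(\alpha-1)}\|\dot\Delta_q\omega\|_{L^\infty}$, so that $[v]_\alpha\approx\sup_qV_q$. We apply $\dot\Delta_q$ to the vorticity equation and use \eqref{A3}. For $q<0$ and almost every $t$ we get
\begin{equation}\label{Vq}
V_q'\lesssim\|\theta\|_{\cC^\rho}+2^{q(1-\alpha)}[v]_\alpha^2 .
\end{equation}

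\emph{Small times.} Suppose that $[v]_\alpha\le M$ on $[0,t]$, with $t\le1$. Let $\epsilon(t)$ denote any quantity bounded by $C(A,M)\int_0^tm$. From \eqref{S1}, \eqref{S2}, \eqref{K} and \eqref{Gamma} we obtain
$$
\|\Gamma(t)\|_{L^\infty}\le A+\epsilon(t),\qquad\|\Delta_qG(t)\|_{L^\infty}\lesssim\|\Delta_qG^0\|_{L^\infty}+\epsilon(t).
$$
As $G^0=\Gamma^0-\omega^0$, we have $\|\Delta_qG^0\|_{L^\infty}\lesssim A2^{q(1-\alpha)}$ for $q\ge0$. Hence $V_q(t)\lesssim A+\epsilon(t)$ for $q\ge0$. By \eqref{Vq} the same is true for $q<0$. Thus $[v(t)]_\alpha\le C_1A+\epsilon(t)$, with $C_1\ge1$ independent of $M$.

Choose $M=2C_1A$. A continuity argument gives $t_0=t_0(A)>0$ such that $[v]_\alpha\le M$ on $[0,t_0]$. By \eqref{S1} and \eqref{K}, $\theta(t_0)$ and $\omega(t_0)$ are bounded in terms of $A$.

\smallskip
\emph{Large times.} Let $t_0\le t\le T$. All the integrals below are taken over $[t_0,t]$. The maximum principle gives $\|\theta(t)\|_{L^\infty}\le C$. Set
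$$W(t)=e+\sup_{t_0\le\tau\le t}\|\omega(\tau)\|_{L^\infty}.$$
We multiply \eqref{Vq} by $V_q$ and use $2^{q(1-\alpha)}V_q\lesssim W$. Since $V_q\lesssim W$ for $q\ge0$, we find
$$
[v(t)]_\alpha^2\le CW(t)^2+C\int W[v]_\alpha^2 .
$$
Gronwall's lemma gives $\log(e+[v]_\alpha)\le CW$. Hence $\|\nabla\Delta_{-1}v\|_{L^\infty}\le CW^2$ by \eqref{low}.

We now use \eqref{frame} from time $t_0$, together with \eqref{A2}. This recovers the smoothing effect of \cite[Theorem 3.1]{HK}: for $q\ge0$,
$$
4^q\int\|\Delta_q\theta\|_{L^\infty}\le C\Big(1+\int W^2+(q+1)\int W\Big).
$$
We use it for $q>N$, and the bound on $\|\theta\|_{L^\infty}$ for $q\le N$. The vorticity equation gives
$$
W(t)\le C+\int\|\nabla\theta\|_{L^\infty}\le C\Big(2^N+2^{-N}\Big(1+\int W^2\Big)+\int W\Big).
$$
With $4^N\approx1+\int W^2$ this becomes $W(t)^2\le C(1+\int W^2)$. So $W$ is bounded on $[t_0,T]$, and $[v]_\alpha$ is bounded on $[0,T]$.

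\smallskip
\emph{The other bounds.} The estimates for $\theta$, $\Gamma$ and $G$ follow from \eqref{S1}, \eqref{K} and the maximum principle for \eqref{Gamma}. Integrating \eqref{S2} in time and summing over $q$, we get
$$\|\partial_1\theta\|_{L^1_TB^0_{\infty,1}}\le C\big(1+\|G^0\|_{B^0_{\infty,1}}\big).$$
Finally $\|\nabla v\|_{L^\infty}\lesssim\|\nabla v\|_{B^0_{\infty,1}}\lesssim[v]_\alpha+\|\omega\|_{B^0_{\infty,1}}$. The last assertion thus follows from Proposition \ref{transport}, 2) and Gronwall's lemma.
\end{proof}

\subsection{Uniqueness part}
By solving $\dot c=v(t,c)-v^0(0)$ with $c(0)=0$, we can bring any solution to a frame in which $v(t,0)=v^0(0)$. Let $(v,\theta)$ and $(\tilde v,\tilde\theta)$ be two $\alpha$-solutions with the same data, normalized in this way. It suffices to show that they coincide for small $t$. Indeed, by weak continuity and \eqref{S1}, the argument can be restarted at the end of any interval on which they coincide. We assume $t\le1$, and constants may depend on both solutions.

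Set $u=v-\tilde v$, $\Omega=\curl u$ and $\vartheta=\theta-\tilde\theta$. Then $u(t,0)=0$ and
\begin{equation}\label{diff}
\partial_t\Omega+\dv(v\Omega)=\partial_1\vartheta-\dv(u\tilde\omega),\qquad
\partial_t\vartheta+\dv(v\vartheta)-\Delta\vartheta=-\dv(u\tilde\theta).
\end{equation}
We use the weights $w=(1+|x|)^{-\alpha}$ and $w_q=(1+2^{-q}+|x|)^{-\alpha}$. Along a trajectory of $v$ they change by a bounded factor, so they can be inserted in \eqref{frame}. Define
$$
d_q=2^{-q}\|w_q\dot\Delta_q\Omega\|_{L^\infty},\qquad D=\sum_{q\in\ZZ}d_q,\qquad y_q=\|w_q\dot\Delta_q\vartheta\|_{L^\infty}.
$$
We have
$$|\dot\Delta_qu(x)-\dot\Delta_qu(0)|\lesssim d_q\min(1,2^q|x|)\,w_q(x)^{-1}\lesssim d_q\,w(x)^{-1}.$$
Since $u(t,0)=0$, it follows that $\|wu\|_{L^\infty}\lesssim D$. Also $\|wu\|_{L^\infty}\le[u]_\alpha\lesssim1$.

\smallskip
\emph{Step 1: a first bound on $D$.} For $q<0$, \eqref{frame} with $\delta=0$ and \eqref{A4} give
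\begin{equation}\label{dlow}
d_q(t)\lesssim\int_0^t\big(y_q+2^{q(1-\alpha)}\|wu\|_{L^\infty}\big)d\tau .
\end{equation}
We write $\partial_t\dot\Delta_q\theta=\Delta\dot\Delta_q\theta-v\cdot\nabla\dot\Delta_q\theta-[\dot\Delta_q,v\cdot\nabla]\theta$. By \eqref{A1} and $w_q\le2^{q\alpha}$, we get $\|w_q\partial_t\dot\Delta_q\theta\|_{L^\infty}\lesssim2^qm$. The same holds for $\tilde\theta$. Hence $y_q\lesssim2^q$, and $d_q(t)\lesssim t2^{q(1-\alpha)}$ for $q<0$.

For $q\ge0$, the estimates \eqref{hol}, \eqref{auto} and \eqref{A3} give $\|w\partial_t\Delta_q\omega\|_{L^\infty}\lesssim2^{q(3-\alpha)}$, and likewise for $\tilde\omega$. Thus $d_q(t)\lesssim\min(2^{-q\alpha},t2^{q(2-\alpha)})$. Summing over $q$, we obtain
\begin{equation}\label{first}
D(t)\lesssim t^{\frac\alpha2},\qquad\sum_{q>N}d_q\lesssim2^{-N\alpha}\quad(N\ge1).
\end{equation}

\smallskip
\emph{Step 2: the temperature.} By \eqref{S1},
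$$\|wu\tilde\theta\|_{L^\infty}\lesssim J(t):=t^{\frac\sigma2}D(t).$$
The function $J$ is integrable, by \eqref{first} and $\sigma+\alpha>-2$. Let $y=\sup_{q\ge-1}2^{q\rho}\|w\Delta_q\vartheta\|_{L^\infty}$, which is integrable too. We apply \eqref{frame} and \eqref{A1} to the second equation in \eqref{diff}. For all $q\in\ZZ$, with $q_+=\max(q,0)$,
$$
y_q(t)\lesssim\int_0^te^{-c(t-\tau)4^q}\big(2^qJ+2^{q(1-\alpha)-\rho q_+}y\big)d\tau .
$$
The bound with $q=-1$ also holds for $\|w\Delta_{-1}\vartheta\|_{L^\infty}$. Since $1-\alpha>0$ and $1-\alpha-\rho<1$, summation gives
$$
y(t)+\sum_{q\in\ZZ}y_q(t)\lesssim\int_0^t(t-\tau)^{-\frac12}(J+y)\,d\tau .
$$
We integrate in time. For small $t$ the term in $y$ is absorbed, and we are left with
\begin{equation}\label{temp}
\int_0^t\sum_{q\in\ZZ}y_q\,d\tau\lesssim t^{\frac12}\int_0^tJ\,d\tau .
\end{equation}

\smallskip
\emph{Step 3: the vorticity.} Let $q\ge0$. We split $\Omega=S_{q+5}\Omega+\sum_{j\ge q+5}\Delta_j\Omega$. By \eqref{A2} and \eqref{auto},
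$$
\|w[\Delta_q,v\cdot\nabla]S_{q+5}\Omega\|_{L^\infty}\lesssim m\,(q+1)\Big(D+\sum_{0\le j\le q+4}2^jd_j\Big).
$$
For $j\ge q+5$, spectral localization gives
$$[\Delta_q,v\cdot\nabla]\Delta_j\Omega=\sum_{|k-j|\le2}\Delta_q\dv(\Delta_kv\,\Delta_j\Omega),$$
whose weighted norm is $O(2^qm\,d_j)$. Moreover $\|w\Delta_q\dv(u\tilde\omega)\|_{L^\infty}\lesssim2^qmD$. We insert these bounds in \eqref{frame} with $\delta=0$ and find
$$
d_q(t)\lesssim\int_0^t\Big(y_q+mD+m\,(q+1)\sum_{0\le j\le q+4}2^{j-q}d_j\Big)d\tau .
$$
Now sum over $0\le q\le N$ and use \eqref{dlow}, \eqref{first} and \eqref{temp}. For every $N\ge1$,
\begin{equation}\label{osg}
D(t)\lesssim2^{-N\alpha}+N\int_0^tmD\,d\tau+t^{\frac12}\int_0^t\tau^{\frac\sigma2}D\,d\tau .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} The function $E(t)=t^{-\alpha/2}D(t)$ is bounded by \eqref{first}. Given $0<\varepsilon<\frac12$, choose $N$ in \eqref{osg} with $2^{-N}\approx\varepsilon t^{1/2}$. Then $N\lesssim|\log\varepsilon|\log(e/\tau)$ for $\tau\le t$. Hence
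$$
E(t)\le C\varepsilon^\alpha+C|\log\varepsilon|\int_0^tkE\,d\tau,\qquad k(\tau):=m(\tau)\log\frac e\tau+\tau^{\frac{\sigma+\alpha}2}.
$$
The function $k$ is integrable, and Gronwall's lemma gives $E(t)\le C\varepsilon^{\alpha-C\int_0^tk}$. Letting $\varepsilon\to0$, we obtain $D=0$ for small $t$. Then $u=0$, and $\vartheta=0$ by Theorem \ref{smooth}.

\subsection{Existence part}
Assume that $\Gamma^0\in L^\infty$. Let $\chi_R=\chi(\cdot/R)$ with $R\ge1$. Let $\psi_n$ satisfy $\nabla^\perp\psi_n=S_nv^0$ and $\psi_n(0)=0$. We set
$$
v^0_n=\nabla^\perp(\chi_R\psi_n),\qquad\theta^0_n=\chi_RS_n\theta^0 .
$$
For $|x|\le2R$ we have $|S_nv^0|\lesssim R^\alpha$ and $|\psi_n|\lesssim R^{1+\alpha}$. So $[v^0_n]_\alpha$ is bounded uniformly in $n$ and $R$.

For fixed $n$, the functions $\nabla S_nv^0$ and $S_n\theta^0$ are bounded together with all their derivatives. The kernel of $\cA$ has a finite first moment. Hence
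$$\omega^0_n-\chi_RS_n\omega^0\quad\hbox{and}\quad\cA\theta^0_n-\chi_RS_n\cA\theta^0$$
tend to zero in $W^{1,\infty}$ as $R\to\infty$. We also have $\|[\Delta_q,\chi_R]b\|_{L^\infty}\lesssim2^{-q}R^{-1}\|b\|_{L^\infty}$. We can therefore choose $R=R_n\ge n$ so that each norm of the data in Proposition \ref{apriori} that is finite for $(v^0,\theta^0)$ stays bounded along the sequence.

These data are smooth and compactly supported. By Chae's theorem \cite{Cha} they generate global solutions $(v_n,\theta_n)$ in every $H^k$, and Proposition \ref{apriori} applies uniformly in $n$. Its bounds do not depend on the frame, so we may arrange that $v_n(t,0)=v^0_n(0)$. The equations then show that $\omega_n$ and $\theta_n$ are equicontinuous in time with values in $\cS'$. After extraction they converge in $\cS'$, locally uniformly in time, to some $\omega$ and $\theta$.

Let $t_n\to t$. By Ascoli's theorem, $(v_n(t_n))$ is relatively compact for locally uniform convergence. Each limit is divergence-free and sublinear, has curl $\omega(t)$, and equals $v^0(0)$ at the origin. By Liouville's theorem there is only one such field, which we call $v(t)$. It follows that $v_n\to v$ locally uniformly in $(t,x)$.

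Property (S) and the bound $\|\theta_n\|_{\cC^\rho}\le Cm$ allow us to pass to the limit in the equations. The limit inherits the bounds of Proposition \ref{apriori}. So it is a global $\alpha$-solution with the stated regularity.\qed

\section{Proof of Theorem \ref{th3}}
Both constructions use the same mechanism. The shear $\partial_1v_2$ tilts the horizontal layers of temperature, and tilted layers produce vorticity.

\subsection{The case $p<\infty$}
We keep the notation of Section 4. Let
$$
\theta^0=\sum_{q\in20\NN^*}\lambda_q^{3-s}\cos(\lambda_qx_2),\qquad\lambda_q=3\cdot2^{q-1}.
$$
The term of index $q$ is exactly $\Delta_q\theta^0$. So $\theta^0\in\cC^{s-3}\hookrightarrow\cU_p^{s-3}$. Suppose that $(v,\theta)$ is a solution with $v\in C([0,T];B^{1+s})$. We show that $v^0=0$.

By \eqref{P3} and \eqref{P2},
$$\|T_v\Theta\|_{B^{s-2}}+\|T_{\partial_1v}\Theta\|_{B^{s-2}}\lesssim t^{-\frac12},\qquad T'_\theta v\in L^1_TB^s .$$
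Thus \eqref{eta} gives $\eta\in L^1_TB^{s-1}$. Since $\partial_1\Theta=0$, differentiation of \eqref{eta} yields
$$
(1+\cL)\partial_1\eta=-\cH\dv\big(T_{\partial_1v}\Theta+T_{\partial_1v}\eta+\partial_1T'_\theta v\big)\in L^1_TB^{s-1}.
$$
Hence $\partial_1\eta\in L^1_TB^{s-1}$, and then $\cL\partial_1\eta\in L^1_TB^s$ by \eqref{maxreg}. Going back to the same identity, we find $g\in L^1_TB^s$ such that
$$
\partial_1\theta=g-\cH\dv T_{\partial_1v}\Theta=g+\sum_{q\in20\NN^*}\lambda_q^{4-s}\,\cH\big(e^{-t\lambda_q^2}S_{q-1}\partial_1v_2\,\sin(\lambda_qx_2)\big).
$$

The operator $\Pi_q=\sum_{|j-q|\le2}\Delta_j$ preserves the term of index $q$ and annihilates the others. Write $\lambda=\lambda_q$, apply $\lambda^s\Pi_q$ to the vorticity equation and integrate over $[0,\lambda^{-2}]$. As $q\to\infty$, the contribution of $g$ tends to zero in $L^p$. That of $\dv(v\omega)$ is $O(\lambda^{-1})$. Therefore, in $L^p$,
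\begin{multline*}
\lambda^s\Pi_q\big(\omega(\lambda^{-2})-\omega^0\big)\\
=\lambda^4\int_0^{\lambda^{-2}}\!\!\int_0^te^{-\tau\lambda^2}e^{(t-\tau)\Delta}\big(S_{q-1}\partial_1v_2(\tau)\sin(\lambda x_2)\big)d\tau\,dt+o(1).
\end{multline*}

Let $b=\partial_1v_2^0$. Uniformly for $\tau\le\lambda^{-2}$, we have $S_{q-1}\partial_1v_2(\tau)=b+o(1)$ in $L^p$. By continuity of translations we also have
$$e^{\tau\Delta}\big(b\sin(\lambda x_2)\big)=e^{-\tau\lambda^2}b\sin(\lambda x_2)+o(1).$$
So the right-hand side above equals $(1-\frac2e)\,b\sin(\lambda x_2)+o(1)$. The left-hand side tends to zero, because $\omega$ is continuous at $t=0$ in $B^s$. Since $\|b\sin(\lambda x_2)\|_{L^p}$ converges to a positive multiple of $\|b\|_{L^p}$, we get $b=0$.

Thus $v_2^0\in L^p$ does not depend on $x_1$, and so it vanishes. Then $\partial_1v_1^0=0$, and $v_1^0$ vanishes too.

\subsection{The case $p=\infty$}
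Fix $0<\varepsilon<1$. The parameters $K\in\NN$, $\delta>0$ and $h>0$ will be chosen in this order. The function
$$
\Theta(t,x_2)=\varepsilon\sum_{j=1}^K8^je^{-4^jt}\sin(2^jx_2)
$$
gives a solution $(0,\Theta)$. The pair $(hu,\Theta+hZ)$ is a solution if $\dv u=0$ and
\begin{equation}\label{pert}
\partial_tu+\nabla\pi=Ze_2-hu\cdot\nabla u,\qquad\partial_tZ-\Delta Z=-u_2\partial_2\Theta-hu\cdot\nabla Z .
\end{equation}
We solve this system on the torus with periods $2\pi/\delta$ and $2\pi$, with data $u^0=\varepsilon\delta^{-1}\sin(\delta x_1)e_2$ and $Z^0=0$.

For $h=0$ the solution has the form $\curl u=\cos(\delta x_1)\,a(t,x_2)$ and $Z=\delta^{-1}\sin(\delta x_1)\,z(t,x_2)$. Here $a(0)=\varepsilon$, $z(0)=0$ and
$$
\partial_ta=z,\qquad\partial_tz=(\partial_2^2-\delta^2)z-\partial_2\Theta\,\Lambda_\delta a,\qquad\Lambda_\delta:=\delta^2(\delta^2-\partial_2^2)^{-1}.
$$
As $\delta\to0$, the operator $\Lambda_\delta$ converges in norm on $H^1(\RR/2\pi\ZZ)$ to the mean value. By Duhamel's formula and Gronwall's lemma, $(a,z)$ converges uniformly for $t\le1$ to the solution of the limit system. For that solution $a$ has mean $\varepsilon$ and $z=-\varepsilon t\,\partial_2\Theta$. Hence
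$$
\lim_{\delta\to0}a(1,0)=\varepsilon-\varepsilon^2\sum_{j=1}^K\int_0^{4^j}\tau e^{-\tau}d\tau\le\varepsilon-\frac{K\varepsilon^2}2 .
$$
We fix $K$, and then $\delta$, so that $|a(1,0)|\ge2/\varepsilon$.

For $h>0$, the norm $Y=\|(u,Z)\|_{H^4}$ satisfies the energy inequality $Y'\le C(Y+hY^2)$. So for small $h$ the smooth solution of \eqref{pert} exists on $[0,1]$ and is bounded in $H^4$ uniformly in $h$. The quadratic terms are then $O(h)$ in $H^3$. Therefore this solution differs by $O(h)$ in $H^3$ from the one with $h=0$. In particular $\|\curl u(1)\|_{L^\infty}\ge1/\varepsilon$ for small $h$.

Finally, let $\lambda=h^{-1/2}$ and apply the scaling $(v,\theta)\mapsto(\lambda v,\lambda^3\theta)(\lambda^2t,\lambda x)$ to $(hu,\Theta+hZ)$. We obtain a solution with data
$$
v^0=\frac{\varepsilon}{\delta\lambda}\sin(\delta\lambda x_1)e_2,\qquad\theta^0=\varepsilon\sum_{j=1}^K(2^j\lambda)^3\sin(2^j\lambda x_2),
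$$
and with $\|\omega(h)\|_{L^\infty}\ge1/\varepsilon$. If $h\le\min(\varepsilon,\delta^2)$, then $\|v^0\|_{B^1_{\infty,1}}+\|\theta^0\|_{\cC^{-3}}\le C\varepsilon$ with an absolute constant $C$. Replacing $\varepsilon$ by $\varepsilon/C$ ends the proof.\qed

\appendix
\section{Commutator estimates}
Let $\gamma\in\{0,\alpha\}$, $w=(1+|x|)^{-\gamma}$ and $w_q=(1+2^{-q}+|x|)^{-\gamma}$. Note that $w_q\approx w$ for $q\ge-1$. Since
\begin{equation}\label{weight}
w_q(x)\le(1+2^q|x-y|)^\gamma w_q(y),
\end{equation}
blocks of order $q$ are uniformly bounded for the norm $\|w_q\cdot\|_{L^\infty}$. Below, \eqref{A2} is a weighted form of the estimate in \cite[Appendix B]{HK}, and \eqref{A3} is of the type introduced in \cite{CET}.

\begin{prop}
Let $-1<-\alpha<\rho<0$. Let $v,\tilde v,u$ be divergence-free fields with finite seminorm $[\cdot]_\alpha$, and let $\omega=\curl v$. Let $P$ be a block of order $q\in\ZZ$, and $q_+=\max(q,0)$. Then, for $a\in\cC^\rho$,
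\begin{multline}\label{A1}
\|w_q(P(va)-vPa)\|_{L^\infty}+2^{-q}\|w_q[P,v\cdot\nabla]a\|_{L^\infty}\\
\lesssim2^{-q\alpha-\rho q_+}[v]_\alpha\sup_{j\ge-1}2^{j\rho}\|w\Delta_ja\|_{L^\infty}.
\end{multline}
If $q\ge0$, then
\begin{equation}\label{A2}
\|w[P,v\cdot\nabla]a\|_{L^\infty}\lesssim\big(\|\nabla\Delta_{-1}v\|_{L^\infty}+(q+1)\|\omega\|_{L^\infty}\big)\|wa\|_{L^\infty}.
\end{equation}
For all $q\in\ZZ$,
\begin{equation}\label{A3}
\|P\curl\dv(v\otimes v)-v\cdot\nabla P\omega\|_{L^\infty}\lesssim2^{2q(1-\alpha)}[v]_\alpha^2,
\end{equation}
\begin{multline}\label{A4}
\big\|w_q\big(P\curl\dv(v\otimes u+u\otimes\tilde v)-v\cdot\nabla P\curl u\big)\big\|_{L^\infty}\\
\lesssim2^{q(2-\alpha)}\big([v]_\alpha+[\tilde v]_\alpha\big)\|wu\|_{L^\infty}.
\end{multline}
Finally, for $s\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{A5}
\sum_{q\ge-1}2^{qs}\|[\Delta_q,v\cdot\nabla]a\|_{L^p}\lesssim\|\nabla v\|_{L^\infty}\|a\|_{B^s_{p,1}}+\|a\|_{L^\infty}\|v\|_{B^{1+s}_{p,1}} .
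\end{equation}
\end{prop}

\begin{proof}
Let $h_q$ be the kernel of $P$. We have $[P,v\cdot\nabla]a=\sum_i\big(\partial_iP(v_ia)-v_i\partial_iPa\big)$, and $2^{-q}\partial_iP$ is a block of order $q$. So in \eqref{A1} it suffices to bound the first term. Fix $x$ and put $\psi(y)=h_q(x-y)(v(y)-v(x))$. Then
$$
\big(P(va)-vPa\big)(x)=\sum_{j\ge-1}\int\Delta_ja(y)\,\psi(y)\,dy .
$$
Let $H(y)=4^q(1+2^q|x-y|)^{-4}$. We have $|\psi|\lesssim[v]_\alpha2^{-q\alpha}H$ and
$$
|\psi(y+z)-\psi(y)|\lesssim[v]_\alpha\min(|z|,2^{-q})^\alpha\big(H(y)+H(y+z)\big).
$$
For $|z|\ge2^{-q}$ this follows from the bound on $\psi$. For $|z|\le2^{-q}$ it follows from the product rule for differences and $2^{q(1-\alpha)}|z|\le|z|^\alpha$.

For $j\ge0$, write $\Delta_j=Q_j\Delta_j$, where $Q_j$ is a block of order $j$ whose kernel is even and has mean zero. We move $Q_j$ onto $\psi$. The preceding bounds and \eqref{weight} give
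$$
w_q(x)\|w^{-1}\psi\|_{L^1}\lesssim[v]_\alpha2^{-q\alpha},\qquad w_q(x)\|w^{-1}Q_j\psi\|_{L^1}\lesssim[v]_\alpha2^{-\alpha\max(j,q)} .
$$
Since $-\alpha<\rho<0$, we have $\sum_{j\ge0}2^{-j\rho-\alpha\max(j,q)}\lesssim2^{-q\alpha-\rho q_+}$. This proves \eqref{A1}.

The estimate \eqref{A2} follows from \eqref{LL}, \eqref{weight} and the formula
$$[P,v\cdot\nabla]a(x)=\int\nabla h_q(x-y)\cdot(v(y)-v(x))\,a(y)\,dy .$$

As the fields are divergence-free, the two commutators in \eqref{A3} and \eqref{A4} are equal at the point $x$ to
$$
P\curl\dv\big((v-v(x))\otimes(v-v(x))\big)(x)
$$
and
$$
P\curl\dv\big((v-v(x))\otimes u+u\otimes(\tilde v-\tilde v(x))\big)(x).
$$
We put both derivatives on the kernel and use \eqref{weight}. This gives \eqref{A3} and \eqref{A4}.

For \eqref{A5}, Bony's decomposition gives
$$
[\Delta_q,v\cdot\nabla]a=\sum_{|j-q|\le4}[\Delta_q,S_{j-1}v\cdot\nabla]\Delta_ja+\Delta_q\dv T'_av-\sum_{j\ge q-2}\Delta_jv\cdot\nabla S_{j+2}\Delta_qa .
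$$
In $L^p$, the terms of the first sum are $O(\|\nabla v\|_{L^\infty}\|\Delta_ja\|_{L^p})$, and those of the last sum are $O(2^q\|a\|_{L^\infty}\|\Delta_jv\|_{L^p})$. Moreover $\|T'_av\|_{B^{1+s}_{p,1}}\lesssim\|a\|_{L^\infty}\|v\|_{B^{1+s}_{p,1}}$. Multiplying by $2^{qs}$ and summing over $q$ gives \eqref{A5}.
\end{proof}

\end{document}
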